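# Synchronisation of kinks in the two-lane totally asymmetric simple exclusion process without a decoupling approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the kinks of the two-lane totally asymmetric simple exclusion process for arbitrary positive lane change rates. On the infinite lattice, we prove that the distance between the kinks of the two lanes has an exponential tail, uniformly in time, under the strict entropy condition. For kinks with zero mean velocity this condition is an explicit inequality, and the kinks separate linearly in time when it is reversed. In an open system of length $L$ with adapted reservoirs at coexistence, stable kinks stay within $O(\log L)$ of each other and converge to one reflected Brownian motion, whose diffusion constant we find exactly. A weaker form of synchronisation is proved for all boundary rates.

## 1. Introduction

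A traffic jam on a wide road usually begins at about the same place in every lane. It is natural to ask whether a simple stochastic model explains this, and how precisely the fronts are aligned.

The totally asymmetric simple exclusion process (TASEP) is the standard model of such a front, or kink, and its one-lane version is well understood. On the infinite lattice the kink is microscopically sharp [1] and diffuses [2]. With open boundaries, the stationary state [3] and the variance of the current [4] are known exactly, and domain wall theory treats the kink as a random walker [5]. On the coexistence line the mixing time is of order $L^2$ [6], and the stationary kink is sharp and asymptotically uniformly distributed [7, 8]. The proofs use exact solutions or the fact that particles cannot overtake.

Less is known for two lanes, where these tools are missing. Mitsudo and Hayakawa [9] extended the model of [10] to asymmetric lane changes and found, in a decoupling approximation, that the two kinks synchronise. Their simulations supported this only for small asymmetry. Domain wall and mean-field descriptions were developed further in [11, 12]. The strongest rigorous results that we know are those of Amir, Bahadoran, Busani and Saada, who studied the invariant measures [13] and proved the hydrodynamic limit [14] on the infinite lattice. That limit locates a kink at time $t$ up to $o(t)$, so it determines neither the microscopic distance between the kinks nor their diffusion.

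In this paper we bound the distance by $O(1)$ and determine the diffusion. Section 2 defines the model and the kink positions. In section 3, we prove synchronisation on the infinite lattice (Theorem 1) and derive the Brownian motion in the open system (Theorem 2). In section 4, we show where synchronisation fails (Theorem 3) and treat general boundary rates (Theorem 4). Section 5 concludes, and two calculations are given in the appendices.

## 2. The model

### 2.1. The two-lane model

Let $\tau_{j\ell}\in\{0,1\}$ be the occupation of column $j$ in lane $\ell=1,2$, where $j\in\mathbb Z$ or $1\le j\le L$. Subject to exclusion, a particle hops to the right at rate 1, from lane 1 to lane 2 at rate $r_\downarrow>0$, and back at rate $r_\uparrow>0$. In the open system, lane $\ell$ has inflow rate $\alpha_\ell>0$ and outflow rate $\beta_\ell>0$.

For $0<\rho<2$, let $\nu_\rho$ be the product measure whose lane densities $\rho_\ell=\rho_\ell(\rho)$ satisfy

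$$\rho_1+\rho_2=\rho,\qquad r_\downarrow\rho_1(1-\rho_2)=r_\uparrow\rho_2(1-\rho_1).\tag{1}$$

Following [11], we call such densities *adapted*. The measure $\nu_\rho$ is stationary on $\mathbb Z$, and also in the open system with $\alpha_\ell=1-\beta_\ell=\rho_\ell$, because each lane preserves it and the lane changes satisfy detailed balance. We call these stationary processes *homogeneous*. With $\chi_\ell=\rho_\ell(1-\rho_\ell)$, the current and the characteristic velocity are

$$G(\rho)=\chi_1+\chi_2,\qquad c(\rho)=G'(\rho)=\frac1G\sum_\ell\chi_\ell(1-2\rho_\ell).\tag{2}$$

The bulk dynamics is unchanged if we simultaneously exchange particles with holes, left with right, and lane 1 with lane 2. This *symmetry* sends $\rho$ to $2-\rho$.

All copies of the process use the same Poisson clocks, with common uniform marks at the boundaries. This basic coupling preserves the order of configurations. Influence passes between two columns only when one of two rate-1 clocks rings. It therefore travels at most $3t$ columns in time $t$, except with probability $Ce^{-\kappa t}$. We call this *finite propagation*. Throughout, $C$ and $\kappa$ are positive constants which may depend on fixed parameters, but not on $t$, $n$ or $L$.

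The height $h(j,t)$ of a copy is defined up to a constant. It satisfies $h(j,t)-h(j-1,t)=\tau_{j1}+\tau_{j2}$, and $h(j,t)$ decreases by one at each hop from $j$ to $j+1$.

### 2.2. The positions of the kinks

Fix $0<\rho^-<\rho^+<2$ and put

$$\Delta=\rho^+-\rho^-,\qquad v=\frac{G(\rho^+)-G(\rho^-)}{\Delta},\qquad g(\theta)=G(\rho^-+\theta\Delta)-G(\rho^-)-\theta\Delta v .$$

Note that $|v|\le1$. We call the kink *stable* if, for some $\gamma>0$,

$$g(\theta)\ge\gamma\theta(1-\theta)\qquad(0\le\theta\le1).\tag{3}$$

This is the strict entropy condition: $G$ lies strictly above its chord and $c(\rho^-)>v>c(\rho^+)$.

For a *standing* kink, $\rho^+=2-\rho^-$ and $v=0$, the condition is explicit. Write the odds $\rho_\ell/(1-\rho_\ell)$ as $z/q$ and $zq$, where $q=\sqrt{r_\downarrow/r_\uparrow}$. With $w=z+1/z$ and $\mu=q+1/q$, we have

$$G=\frac{4+\mu w}{(w+\mu)^2},\qquad \frac{dG}{dw}=\frac{\mu^2-8-\mu w}{(w+\mu)^3},\qquad \rho_2-\rho_1=\frac{q-1/q}{w+\mu}.\tag{4}$$

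Thus $G$ is unimodal in $w\ge2$, and $w=2$ corresponds to $\rho=1$ (see [14] for a classification of the shapes of $G$). A standing kink is therefore stable exactly when

$$G(\rho^-)<G(1)=\frac{2\sqrt{r_\uparrow r_\downarrow}}{(\sqrt{r_\uparrow}+\sqrt{r_\downarrow})^2}.\tag{5}$$

This holds for every $\rho^-<1$ if and only if $\mu\le4$, that is, $7-4\sqrt3\le r_\downarrow/r_\uparrow\le7+4\sqrt3$.

We locate each kink from its own lane alone, as in [7, 8]. The position $x_\ell$ is the leftmost minimiser of $S_\ell$, where

$$S_\ell(0)=0,\qquad S_\ell(j)-S_\ell(j-1)=\tau_{j\ell}-\tfrac12(\rho_\ell^-+\rho_\ell^+).$$

For the proofs we use, as in [1], a *sandwich* $\xi^-\le\tau\le\xi^+$, where $\xi^\pm$ are homogeneous with densities $\rho^\pm$. The configuration *glued at $k$* equals $\xi^-$ for $j\le k$ and $\xi^+$ for $j>k$. An *excess particle* is a site where $\tau>\xi^-$, and an *excess hole* is a site where $\tau<\xi^+$.

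Let $Y$ be the column of the leftmost excess particle and $Z$ that of the rightmost excess hole. Let $A(j)$ count the excess particles in columns $\le j$, and $B(j)$ the excess holes in columns $>j$. Put $K=A-B$. On $\mathbb Z$, with suitable additive constants, $A=h^\tau-h^-$ and $K=h^+-h^-$ at all times. The centre and the width of the kink are

$$X=\min\{j:K(j)\ge1\},\qquad W=\max(X-Y,\,Z-X).$$

We always have $Y\le X$. If $Y<X$, then $B(X-1)\ge A(X-1)\ge1$, so $Z\ge X$. Hence

$$0\le W\le\max(Z-Y,0).\tag{6}$$

Finally, let $\epsilon_0=\min_\ell(\rho_\ell^+-\rho_\ell^-)/4$. Call $k$ *$n$-regular* if every lane density of $\xi^\pm$ is within $\epsilon_0$ of its mean on all intervals $(k,j]$ and $(j,k]$ of length at least $n$. Suppose that $k$ is $n$-regular and that $\tau$ differs in at most $d$ sites from the configuration glued at $k$. Then $S_\ell(j)-S_\ell(k)\ge\epsilon_0|j-k|-d$ for $|j-k|\ge n$, so

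$$|x_\ell-k|\le\max(n,d/\epsilon_0).\tag{7}$$

## 3. Theory without decoupling

### 3.1. The motion of disturbances

A second class particle is the discrepancy between two copies which initially differ at one given site and are sampled from $\nu_\rho$ elsewhere. Let $Q_t$ be its column. The following estimate replaces exact solvability, and is proved in appendix A.

**Lemma 1.** *In the homogeneous system, open or infinite, for $|\lambda|\le1$,*

$$P(Q_t=k\mid Q_0=j)\le C\exp\{\lambda(k-j-ct)+C|\lambda|^{4/3}t\}.$$

*The constant is uniform for $\rho$ in compact subsets of $(0,2)$.*

Choosing a small $\lambda$ of either sign and summing over $k$, we obtain

$$P(|Q_t-Q_0-ct|>\epsilon t)\le Ce^{-\kappa t}.\tag{8}$$

**Lemma 2.** *Let $\xi$ be homogeneous on $\mathbb Z$ with $h(0,0)=0$, and fix $R,\epsilon>0$. There is $\epsilon'>0$ such that the following hold with probability at least $1-Ce^{-\kappa t}$, uniformly for $\rho$ in compact sets.*

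*(a) $|h(j,t)-\rho j+Gt|\le\epsilon t$ for all $|j|\le Rt$.*

*(b) Simultaneously for all ways of adding at most $\epsilon't$ particles to $\xi_0$ in $[-Rt,Rt]$, the discrepancies at time $t$ lie in columns $\ge j_0+(c-\epsilon)t$. Here $j_0$ is the column of the leftmost added particle.*

*Proof.* (a) By Hoeffding's inequality for $\xi_t$, it suffices to treat the current $J=-h(0,t)$. Give the sites $i=(j,\ell)$ independent labels with $P(u_i\le s)=\rho_\ell(s)$. Build $\xi_0$ by adding the particles with $u_i\le\rho$ in the order of their labels.

Given the clocks, $J$ depends on finitely many sites. By finite propagation we may assume that they lie in $|j|\le3t$. Adding $i$ changes $J$ by $1\{Q_t^i>0\}-1\{j>0\}$, where $Q^i$, given $u_i$, is a second class particle in $\nu_{u_i}$. By (8) and a union bound, we may assume that $|Q^i_t-j-c(u_i)t|\le\epsilon t$ whenever $|j|\le3t$ and $\epsilon\le u_i\le\rho$.

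Up to an exponentially small probability, there are $O(\epsilon t)$ sites in this range with $u_i<\epsilon$ or $|j+c(u_i)t|\le\epsilon t$. Hence

$$J=\sum_{i:\,u_i\le\rho}\big(1\{j+c(u_i)t>0\}-1\{j>0\}\big)+O(\epsilon t).$$

The sum has $O(t)$ independent bounded terms, and its mean is $t\int_0^\rho c(s)\,ds+O(1)=Gt+O(1)$. Hoeffding's inequality proves (a), since $\epsilon$ is arbitrary.

(b) Add the particles one at a time, so that each is a second class particle in $\xi$ together with its predecessors. Filling $k$ prescribed sites turns $\nu_\rho$ into a law bounded by $C^k\nu_\rho$. By (8), the total probability of failure is at most

$$\sum_{k\le\epsilon't}\binom{N}{k}C^k\,N\,Ce^{-\kappa t},\qquad N=\lceil4Rt+2\rceil .$$

This is exponentially small when $\epsilon'$ is small. ∎

Overtaking destroys the exact ordering of heights, but an approximate ordering survives. The next lemma is a form of the macroscopic stability of Bramson and Mountford [15]; see [14, 16] for related versions.

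**Lemma 3.** *Take two copies on $\mathbb Z$ with initial states independent of the clocks. If $h(j,0)\le h'(j,0)+a$ for $|j-k|\le4t$, then $h(k,t)\le h'(k,t)+a+\epsilon t$ except with probability $Ce^{-\kappa t}$.*

*Proof.* By finite propagation we may empty both copies outside the window. Normalise $d=h-h'$ so that its initial maximum is 0.

List the discrepancies from left to right with their signs. They are the steps of a path that interpolates $d$. In a *mixed* column, which contains both signs, list the minus first. Give a step between levels $m-1$ and $m$ the weight $\eta^m$, where $\eta=1+(r_\uparrow+r_\downarrow)/4$, and let $V$ be the total weight.

A mixed column at level $m$ contributes $2\eta^m$, and would contribute $2\eta^{m+1}$ in the opposite order. The order in other columns does not affect $V$.

When a hopping clock rings, reorder its two columns so that its two sites are adjacent in the list. The hop then either preserves the sequence of signs or deletes an adjacent opposite pair. Restoring the standard order cannot increase the weight. So only the first reordering can increase $V$, by at most $2(\eta-1)\eta^m$ for each mixed column involved.

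Each column touches four hopping clocks. Either lane change clock removes both discrepancies of a mixed column, and lane changes in other columns leave $V$ unchanged. The drift of $V$ is therefore at most

$$\sum_{\rm mixed}2\eta^m\,[4(\eta-1)-r_\uparrow-r_\downarrow]=0.$$

Thus $EV_t\le EV_0\le16t+2$. Since $d(k,t)>\epsilon t$ forces $V_t\ge\eta^{\epsilon t}$, Markov's inequality finishes the proof. ∎

### 3.2. The contraction of the kink

We now show that a wide kink shrinks. Lemma 3 removes all but a small fraction of the misplaced particles, and Lemma 2(b) brings back every remaining one. The idea of deducing tightness from large-scale contraction appears in [15], for fronts between the empty and the full state.

**Proposition 4.** *For a stable kink on $\mathbb Z$ there is an integer $M$ with the following property. Let an initial triple $\xi^-\le\tau\le\xi^+$ and an event $\mathcal E$ be independent of the clocks. Suppose that $X_0=0$ and $W_0\le n$ on $\mathcal E$, and that $P(\mathcal E,\ \xi_0^\pm\in\cdot)\le\Theta\,\nu_{\rho^\pm}$, for real $n,\Theta\ge1$. Then*

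$$P(\mathcal E,\ W_{Mn}>n/2)\le C\Theta e^{-\kappa n}.$$

*Proof.* We may take $n$ large. Call an event *likely* if it fails on $\mathcal E$ with probability at most $C\Theta e^{-\kappa n}$. The conclusions of Lemma 2 for $\xi^\pm$ on the scale $n$ are likely. Of the initial state we use only that $Y_0\ge-n$, $Z_0\le n$ and $|K(0)|\le2$. These facts also hold after applying the symmetry.

*Step 1.* We claim that, for fixed $s_1\ge12/\gamma$ and $\epsilon>0$, it is likely that

$$A(\lfloor vs_1n\rfloor,s_1n)\le\epsilon n.\tag{9}$$

Write $H(y,s)=A(j,sn)/n$, where $y=j/n-vs$. For $0<\delta<1$ define

$$F(y,s)=\delta\log\Big(1+e^{\Delta y/\delta}+e^{(\Delta y/2+3-\gamma s/4)/\delta}\Big).$$

Let $p_0,p_1,p_2$ be the three terms in the bracket divided by their sum. Then $\theta:=F_y/\Delta=p_1+p_2/2$ and $F_s=-\gamma p_2/4$. Both $\theta$ and $1-\theta$ are at least $p_2/2$, and one of them is at least $1/2$. So (3) gives

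$$F_s+g(\theta)\ge0.\tag{10}$$

The second derivatives of $F$ are $O(1/\delta)$.

Put $\sigma=s_1/\lceil s_1/\delta^2\rceil$. We show by induction on $k\le s_1/\sigma$ that it is likely that

$$H(y,k\sigma)\le F(y,k\sigma)+e_k\quad\text{for }|y|\le1+6(s_1-k\sigma),\tag{11}$$

where $e_k=\delta+C_0k\sigma^2/\delta$ and $C_0$ does not depend on $\delta$.

Initially $A(j)=0$ for $j<-n$, and $A(j)=K(j)$ for $j\ge\lfloor n\rfloor$. The bound $K(j)\le\Delta j+\delta n$ is likely in the required range. For $|y|\le1$, monotonicity of $A$ then gives $H\le\Delta+\delta\le\Delta y/2+3+\delta$. Since $F(y,0)\ge\max(0,\Delta y,\Delta y/2+3)$, this proves (11) for $k=0$.

For the induction step let $s=k\sigma$. Fix a column $j$, and put $y=j/n-v(s+\sigma)$ and $\theta=F_y(y,s)/\Delta$. For $|j'-j|\le4\sigma n$, Taylor's formula and (11) give

$$\frac{A(j',sn)}n\le F(y,s)+e_k+\theta\Delta\Big(v\sigma+\frac{j'-j}n\Big)+O(\sigma^2/\delta).$$

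At time $sn$, start a copy $\zeta$ from an independent sample of $\nu_{\rho^-+\theta\Delta}$, with $h^\zeta=h^-$ at $(j,sn)$. By Lemma 2(a) and Hoeffding's inequality, it is likely that, with errors at most $\sigma^2n$,

$$(h^\zeta-h^-)(j',sn)\simeq\theta\Delta(j'-j),\qquad (h^\zeta-h^-)(j,(s+\sigma)n)\simeq-[g(\theta)+\theta\Delta v]\sigma n .$$

Apply Lemma 3 to $\tau$ and $\zeta$ with tolerance $\sigma^2n$, and then use (10):

$$H(y,s+\sigma)\le F(y,s)+e_k-\sigma g(\theta)+O(\sigma^2/\delta)\le F(y,s+\sigma)+e_{k+1}.$$

A union bound over the $O(n)$ columns completes the induction.

For $y\le0$ we have $F(y,s_1)\le\delta\log3$, and the final error is at most $(1+C_0s_1)\delta$. Taking $\delta$ small proves (9).

*Step 2.* Put $\omega=(c(\rho^-)-v)/2>0$ and $s_0=\lceil12/\gamma\rceil$. Take any integer $M\ge s_0+(1+4s_0)/\omega$, and let $s$ run through the multiples of $0.01$ in $[s_0,M]$. By finite propagation, $Y_{sn}\ge-(1+3s)n$ is likely.

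At time $sn$, form a copy $\tau'$ by deleting from $\tau$ the excess particles to the right of $vsn$. By (9), $\tau'$ consists of $\xi^-$ and at most $\epsilon n$ extra particles. Choose $\epsilon$ so small that Lemma 2(b) applies with $t=n/100$, $R=100(1+3M)$ and velocity tolerance $\omega$.

After a time $t$, it is then likely that all these extra particles lie in columns $\ge Y_{sn}+(v+\omega)t$. It is also likely that $\tau$ and $\tau'$ still agree to the left of $vsn-3t-1$. Thus $y_s=Y_{sn}/n-vs$ satisfies

$$y_{s+0.01}\ge\min(y_s+0.01\,\omega,\,-0.05).$$

Since $y_{s_0}\ge-1-4s_0$, we get $Y_{Mn}\ge vMn-n/20$. If $M$ also satisfies the mirror condition, the symmetry gives $Z_{Mn}\le vMn+n/20$. The result follows from (6). ∎

### 3.3. Synchronisation on the infinite lattice

**Theorem 1.** *Start from the product measure equal to $\nu_{\rho^-}$ on $j\le0$ and to $\nu_{\rho^+}$ on $j>0$. If the kink is stable, then for all $n\ge1$,*

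$$\sup_{t\ge0}P\big(|x_1(t)-x_2(t)|>n\big)\le Ce^{-\kappa n}.$$

*Proof.* Take $\xi_0^-\le\xi_0^+$ with independent sites and glue at 0, so that $W_0=0$. We first show that $W_t$ has an exponential tail, uniformly in $t$.

We need to control the background seen from the random point $X_t$. Gluing at $k$ instead of 0 would give the centre

$$X_t^k=\min\{j:K(j,t)\ge K(k,0)+1\}.$$

The increments of $K$ are at most 2, so $X_t^k=0$ allows at most two values of $K(k,0)$. Each value determines $X_0^k$, which exceeds $k$. So at most $2n$ values of $k$ satisfy both $X_t^k=0$ and $X_0^k\le k+n$. Translation invariance gives, for any event $\mathcal B$,

$$\begin{aligned}P(X_0\le n,\ \xi_t^\pm\text{ seen from }X_t\text{ lies in }\mathcal B)&=\sum_kP(X_0^k\le k+n,\ X_t^k=0,\ \xi_t^\pm\in\mathcal B)\\&\le2n\,\nu_{\rho^\pm}(\mathcal B).\end{aligned}\tag{12}$$

Also $P(X_0>n)\le Ce^{-\kappa n}$. Recentring at time $t$ and applying Proposition 4 with $\Theta=2n$, we find

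$$P(W_t\le n,\ W_{t+Mn}>n/2)\le Ce^{-\kappa n}\qquad\text{for all }t.\tag{13}$$

If $t\ge2Mn$, write $t=Mn'(2+4+\dots+2^k)$ with $n\le n'\le3n$. Start at time 0 and apply (13) at the successive scales $2^kn',\dots,2n'$. This gives

$$P(W_t>3n)\le\sum_{i\ge1}Ce^{-\kappa2^in}.$$

If $t<2Mn$, finite propagation and (6) give $P(W_t>12Mn+2)\le Ce^{-\kappa n}$. The tail bound for $W_t$ follows.

When $W_t\le n$, the configuration differs in at most $4n+2$ sites from the one glued at $X_t$. By (12) and Hoeffding's inequality, $X_t$ is $n$-regular except with probability $Ce^{-\kappa n}$. Now (7) places both $x_1$ and $x_2$ within $Cn$ of $X_t$. ∎

### 3.4. The motion of the kinks with open boundaries

We take adapted reservoirs which impose a standing kink:

$$r_\downarrow\alpha_1(1-\alpha_2)=r_\uparrow\alpha_2(1-\alpha_1),\qquad\alpha_1+\alpha_2<1,\qquad\beta_1=\alpha_2,\quad\beta_2=\alpha_1.\tag{14}$$

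Then $\rho_\ell^-=\alpha_\ell$, $\rho_\ell^+=1-\beta_\ell$ and $\Delta=2(1-\alpha_1-\alpha_2)$. In a sandwich, $\tau$ shares its inflow rates with $\xi^-$ and its outflow rates with $\xi^+$. Let $J^-(t)$ count the particles entering $\xi^-$, and $J^+(t)$ those leaving $\xi^+$. Appendix B proves the following.

**Lemma 5.** *Let $G$ and $c$ be evaluated at $\rho^-$, and suppose that $c>0$. For any joint initial law of the homogeneous processes $\xi^\pm$, the processes $[J^\pm(L^2t)-GL^2t]/L$ converge jointly to independent Brownian motions of variance $Gct$.*

**Theorem 2.** *Assume (14) and (5). Start either from the product measure with a kink at $\lfloor aL\rfloor$, where $0<a<1$, or from the stationary state. There is $C$ such that, for every $T$,*

$$P\Big(\sup_{t\le TL^2}|x_1(t)-x_2(t)|\le C\log L\Big)\to1\qquad(L\to\infty).$$

*Moreover $x_\ell(L^2t)/L$ converges in law, uniformly on bounded time intervals, to Brownian motion reflected at 0 and 1. Its generator is $D\,d^2/dy^2$, where*

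$$D=\frac{\alpha_1(1-\alpha_1)(1-2\alpha_1)+\alpha_2(1-\alpha_2)(1-2\alpha_2)}{4(1-\alpha_1-\alpha_2)^2}.\tag{15}$$

*The limit starts at $a$ in the first case and from the uniform law in the second.*

*Proof.* Consider first the product initial state, realised by gluing. We introduce an auxiliary copy $\tau'$ whose kink is kept away from the ends.

Put $n=\lceil C_1\log L\rceil$ with $C_1$ large, and $m=40Mn$. Start $\tau'$ equal to $\tau$, run it with the same rates, and inspect it at intervals $Mn$.

- If its centre is less than $m$, replace it by the configuration glued at $2m$. We call this a *left reset*.
- If its centre exceeds $L-m$, replace it by the configuration glued at $L-2m$. We call this a *right reset*.

Let $X'$ be its centre just after the latest inspection.

*The auxiliary kink is sharp.* With probability tending to one, the following hold up to time $L^3$.

(i) Every column is $n$-regular, and all lane counts of $\xi^\pm$ in intervals are within $L^{2/3}$ of their means.

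(ii) At each inspection the width of $\tau'$ is at most $n$. At all times, $\tau'=\xi^-$ to the left of $X'-m/4$ and $\tau'=\xi^+$ to the right of $X'+m/4$.

A stationary process with total jump rate $O(L)$ visits a set of probability $p$ before time $L^3$ with probability $O(L^4p)$. So (i) follows from Hoeffding's inequality. It implies that any $n$ consecutive columns contain a site with $\xi^-<\xi^+$. In particular, a reset leaves the centre in $[m,L-m]$ and the width zero.

For (ii), suppose that an inspection leaves the centre at $j\in[m,L-m]$ and the width at most $n$. Extend $\xi^\pm$ to $\mathbb Z$ by independent ordered product samples. Extend $\tau'$ by $\xi^-$ on the left and by $\xi^+$ on the right.

During the next period, finite propagation gives the second part of (ii) for both the open and the extended sandwich. It also shows that the two agree on $[m/4,L-m/4]$. By (i), they then have the same centre and width, so Proposition 4 applies with $\Theta=1$. Summing over $j$ and over the inspections bounds the probability of failure by $CL^4e^{-\kappa n}$.

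*The true configuration stays close.* Let $d_+$ and $d_-$ count the sites with $\tau>\tau'$ and $\tau<\tau'$. Neither count increases between resets.

By (ii), a left reset only removes particles from $\tau'$, so it does not increase $d_-$. After it, $\tau'=\xi^+\ge\tau$ beyond column $2m$, so $d_+\le4m$. Likewise, a right reset does not increase $d_+$ and leaves $d_-\le4m$. Thus $d_\pm\le4m$ at all times, however many resets occur. By (7),

$$|x_\ell-X'|\le C\log L.\tag{16}$$

*The auxiliary kink diffuses.* Let $N'$ be the number of particles of $\tau'$, and put

$$y_L(t)=\frac{\rho^+L-N'(L^2t)}{\Delta L}.$$

By (i) and (ii), $y_L=X'/L+o(1)$ uniformly, and the boundary currents of $\tau'$ are $J^\pm$. Therefore

$$y_L(t)=y_L(0)+\frac{J^+(L^2t)-J^-(L^2t)}{\Delta L}+l_L^0(t)-l_L^1(t).$$

Here $l_L^0$ and $l_L^1$ are nondecreasing, and change only at left and right resets respectively.

By Lemma 5, the sum of the first two terms converges to a Brownian motion started at $a$, with variance $2Gct/\Delta^2=2Dt$. By Skorokhod's representation we may take this convergence to be almost sure. Let $y$ be the reflection of the limit in $[0,1]$, with boundary terms $l^0,l^1$, and put

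$$e=(l_L^0-l_L^1)-(l^0-l^1).$$

For any $\epsilon>0$ and large $L$, we have $|y_L-y-e|\le\epsilon$ on $[0,T]$. The function $e$ increases only at a left reset, after which $y_L\le\epsilon$, or when $y=1$. In both cases $y_L-y\le\epsilon$, so $e\le2\epsilon$ there. Hence $e\le2\epsilon$ throughout, and similarly $e\ge-2\epsilon$. Thus $e\to0$ and $y_L\to y$. Together with (16), this proves the first case.

*The stationary state.* Take a stationary law of the finite Markov chain of sandwiches. Its marginals are the unique stationary laws of the three copies. Start $\tau'$ glued at $\lfloor L/2\rfloor$.

Whatever the initial values of $d_\pm$, the bound (16) holds once both kinds of reset have occurred. Since $e\to0$, both occur before $T_0L^2$ for large $L$ whenever $l^0(T_0)$ and $l^1(T_0)$ are positive. As $T_0\to\infty$, this event has probability tending to one, and the law of $y(T_0)$ tends to the uniform law. The law of $\tau$ observed from time $T_0L^2$ does not depend on $T_0$. Letting $L\to\infty$ and then $T_0\to\infty$ finishes the proof. ∎

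The proof also shows that the stationary density profile of lane $\ell$ converges weakly to the straight line from $\alpha_\ell$ to $1-\beta_\ell$. The particle numbers of the lanes satisfy $(N_2-N_1)/L\to\alpha_2-\alpha_1$ in probability. This limit is nonzero when $r_\uparrow\ne r_\downarrow$, although the kinks coincide, as predicted in [9].

The constant $D=Gc/\Delta^2$ has the form suggested by the one-lane results [2, 4]. It differs from the value $G/\Delta$ obtained by inserting the total current and density jump into the hopping rule of [5]. For symmetric lanes, that value is twice too large.

## 4. Discussion

We now examine the range of validity of synchronisation. The threshold (5) is sharp, apart from the case of equality.

**Theorem 3.** *Start as in Theorem 1, with $\rho^+=2-\rho^-$ and $G(\rho^-)>G(1)$. Then $P(|x_1(t)-x_2(t)|\ge\kappa t)\to1$ for some $\kappa>0$.*

*Proof.* We may assume that $r_\downarrow>r_\uparrow$. By the hydrodynamic limit of [14], the empirical density of lane $\ell$ on the scale $j=yt$ converges in probability to $\rho_\ell(u(y))$. Here $u$ is the entropy solution of the Riemann problem with flux $G$, so $u(y)$ minimises $G(\rho)-y\rho$ over $[\rho^-,\rho^+]$.

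By (4), the unique minimiser at $y=0$ is $\rho=1$. Thus $u$ is nondecreasing and $u(y)\to1$ as $y\to0$. Again by (4), $\rho_2-\rho_1$ is largest at $\rho=1$, so

$$\rho_2(1)>\tfrac12(1+\rho_2^--\rho_1^-)=\tfrac12(\rho_2^-+\rho_2^+).$$

The Lipschitz functions $S_2(yt)/t$ therefore converge locally uniformly to a function which is strictly increasing on $[-2\kappa,\infty)$, for some $\kappa>0$. Beyond $j=3t$, the configuration agrees with $\xi^+$, and $S_2$ has positive drift. Hence $x_2\le-\kappa t$ with probability tending to one. The mirror argument gives $x_1\ge\kappa t$. ∎

The boundary rates used in [9] are in general not adapted, and we do not know the bulk densities that they produce. We can still exclude a long gap between the kinks. In such a gap, one lane would have its high density and the other its low density. This pair violates (1), because $\rho_1$ and $\rho_2$ are both strictly increasing in $\rho$.

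Divide the system into blocks of $b$ columns, ignoring any remainder. Call a block *unadapted* if its empirical lane densities satisfy

$$|r_\downarrow u_1(1-u_2)-r_\uparrow u_2(1-u_1)|>\delta.$$

Let $\Lambda$ be the largest number of consecutive blocks of which at least half are unadapted.

**Theorem 4.** *For all positive boundary and lane change rates, every $\delta>0$ and every sufficiently large fixed $b$, the stationary state satisfies $E\Lambda\le\log L+C$.*

*Proof.* We use the standard entropy production method [17]. Let $\pi=f\nu_1$ be the stationary state and $\mathcal L$ the generator, and let $\langle\cdot\rangle$ denote the average under $\nu_1$. The inequality $x\log(y/x)\le y-x-(\sqrt y-\sqrt x)^2$ gives

$$0=\langle f\mathcal L\log f\rangle\le\langle\mathcal Lf\rangle-\sum_{\rm moves}\big\langle\text{rate}\cdot(\nabla\sqrt f)^2\big\rangle .$$

The generator differs from the homogeneous one only in four boundary rates. So $\langle\mathcal Lf\rangle\le C$, and the sum is at most $C$.

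Obtain $\tilde\pi$ from $\pi$ by resampling each block independently from $\nu_1$, conditioned on its number of particles. The moves inside a block, taken in both directions, connect all its states with a given number. Each conditioned block therefore satisfies a logarithmic Sobolev inequality, with a constant independent of $L$. Tensorisation bounds the relative entropy: $H(\pi|\tilde\pi)\le C$.

Empty and full blocks are never unadapted. A block with $0<k<2b$ particles has the law $\nu_{k/b}$ conditioned on the total being $k$. This condition has probability at least $1/(2b+1)$, since an integer mean of a sum of independent Bernoulli variables is a mode [18]. By Hoeffding's inequality, the block is unadapted with probability at most $p=Cbe^{-\kappa b}$.

Choose $b$ so that $2\sqrt p\le e^{-2}$. Under $\tilde\pi$, a given run of $i$ blocks is at least half unadapted with probability at most $2^ip^{i/2}\le e^{-2i}$. Hence $E_{\tilde\pi}e^\Lambda\le2L$. The entropy inequality gives $E_\pi\Lambda\le H(\pi|\tilde\pi)+\log2L$. ∎

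The simulations in [9] gave different kink positions at $r_\downarrow/r_\uparrow=3$. Theorem 4 rules out a macroscopic gap in the stationary state at those parameters. The positions in [9] were computed from particle numbers and domain densities, and the approximate densities were observed there to be inaccurate. An error in them shifts the computed position by an amount of order $L$, which may account for the reported difference.

## 5. Conclusion

We have proved that the kinks of the two-lane TASEP synchronise on the microscopic scale whenever the strict entropy condition holds. No smallness of the asymmetry is needed. Standing kinks are bound when (5) holds and separate linearly when it is reversed. With adapted open boundaries, the bound pair performs a reflected Brownian motion with diffusion constant (15). The case of equality in (5) and the diffusion constant for unadapted reservoirs remain open.

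## Appendix A. The calculation of the weighted norm

We prove Lemma 1. We conjugate the generator with an exponential weight, as in the method of Combes and Thomas [19], but attach the weight to the rightmost column on which a function depends. The resulting scale $t^{3/4}$ agrees with the resolvent upper bound of [20] for one lane.

Consider the open homogeneous system, with generator $\mathcal L$. Averages and norms refer to $\nu_\rho$. Under the adjoint $\mathcal L^*$, particles hop to the left, enter at column $L$ at rate $\rho_\ell$, and leave from column 1 at rate $1-\rho_\ell$. The lane changes are the same as under $\mathcal L$.

Write $\bar\tau_{j\ell}=\tau_{j\ell}-\rho_\ell$ and $\partial_{j\ell}f=f|_{\tau_{j\ell}=1}-f|_{\tau_{j\ell}=0}$. Let $E_j$ be the conditional expectation given the columns $\le j$, and put

$$\Pi_j=E_j-E_{j-1},\qquad U=\sum_{j=1}^Le^{\lambda j}\Pi_j .$$

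We show that, on functions of mean zero,

$$\|Ue^{t\mathcal L}U^{-1}\|\le\exp\{(-\lambda c+C|\lambda|^{4/3})t\}.\tag{A.1}$$

Let $\phi$ have mean zero and norm one, and write

$$\phi_j=\Pi_j\phi=\bar\tau_{j1}a_{j1}+\bar\tau_{j2}a_{j2}+\bar\tau_{j1}\bar\tau_{j2}b_j .$$

The coefficients depend only on the columns $<j$. We set $a_{L+1,\ell}=0$. Orthogonality gives

$$\sum_j\big(\chi_1\|a_{j1}\|^2+\chi_2\|a_{j2}\|^2+\chi_1\chi_2\|b_j\|^2\big)=1.\tag{A.2}$$

Both $\mathcal L\phi_j$ and $\mathcal L^*\phi_j$ depend only on the columns $\le j+1$. So $\langle\phi_i,\mathcal L\phi_j\rangle=0$ for $|i-j|>1$. For $j<L$, the hops between $j$ and $j+1$ give

$$\Pi_{j+1}\mathcal L\phi_j=\sum_\ell\bar\tau_{j+1,\ell}\,\tau_{j\ell}\,\partial_{j\ell}\phi_j,\qquad\Pi_{j+1}\mathcal L^*\phi_j=\sum_\ell\bar\tau_{j+1,\ell}\,(1-\tau_{j\ell})\,\partial_{j\ell}\phi_j .$$

Expanding $e^{\pm\lambda}$, we obtain, uniformly in $L$,

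$$\langle\phi,U\mathcal LU^{-1}\phi\rangle=-\mathcal D-\lambda I+O(\lambda^2),\tag{A.3}$$

where

$$\mathcal D=\frac12\sum_{\rm moves}\big\langle\text{rate}\cdot(\nabla\phi)^2\big\rangle,\qquad I=\sum_{j,\ell}\chi_\ell\big\langle a_{j+1,\ell}\,(1-2\tau_{j\ell})\,\partial_{j\ell}\phi_j\big\rangle .$$

We claim that $I=c+O(\mathcal D^{1/4})$. Let $\ell'$ denote the other lane, and let $E^{j\ell}$ average over the single site $(j,\ell)$.

Take the difference of $\phi$ between the states $(1,0)$ and $(0,1)$ of the sites $(j,\ell),(j+1,\ell)$. Average it over $(j+1,\ell')$ and all later columns. The result is

$$f_{j\ell}=a_{j\ell}+\bar\tau_{j\ell'}b_j-E^{j\ell}a_{j+1,\ell}.$$

For $j=L$, the same expression is the difference of $\phi$ under an exit. The difference under a lane change, averaged over later columns, is

$$f_j=a_{j1}-a_{j2}+(\rho_1-\rho_2)b_j .$$

By Jensen's inequality, $\sum_j\|f_{j\ell}\|^2$ and $\sum_j\|f_j\|^2$ are at most $C\mathcal D$. By (A.2) they are also at most $C$, and hence at most $C\sqrt{\mathcal D}$.

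Since $\sum_j\|a_{j+1,\ell}\|^2\le\sum_j\|a_{j\ell}\|^2$, we have

$$\sum_j\|a_{j+1,\ell}-a_{j\ell}\|^2\le2\sum_j\langle a_{j\ell},a_{j\ell}-a_{j+1,\ell}\rangle=2\sum_j\langle a_{j\ell},f_{j\ell}\rangle\le C\sqrt{\mathcal D}.$$

The identity $\bar\tau_{j\ell'}b_j=f_{j\ell}+E^{j\ell}(a_{j+1,\ell}-a_{j\ell})$ now gives $\sum_j\|b_j\|^2\le C\sqrt{\mathcal D}$. The formula for $f_j$ then gives $\sum_j\|a_{j1}-a_{j2}\|^2\le C\sqrt{\mathcal D}$.

In $I$, we may therefore replace both $a_{j+1,\ell}$ and $\partial_{j\ell}\phi_j=a_{j\ell}+\bar\tau_{j\ell'}b_j$ by $a_{j1}$. By the Cauchy–Schwarz inequality, the error is $O(\mathcal D^{1/4})$. As $a_{j1}$ is independent of $\tau_{j\ell}$, equations (2) and (A.2) yield

$$I=Gc\sum_j\|a_{j1}\|^2+O(\mathcal D^{1/4}),\qquad1=G\sum_j\|a_{j1}\|^2+O(\mathcal D^{1/4}).$$

This proves the claim.

The maximum of $-\mathcal D+C|\lambda|\mathcal D^{1/4}$ over $\mathcal D\ge0$ is $O(|\lambda|^{4/3})$. So (A.3) is at most $-\lambda c+C|\lambda|^{4/3}$, and Gronwall's inequality gives (A.1). All constants are uniform when $\chi_1$ and $\chi_2$ are bounded below.

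A second class particle moves from $(j,\ell)$ to $(k,\ell'')$ in time $t$ with probability

$$\big\langle\partial_{j\ell}e^{t\mathcal L}\tau_{k\ell''}\big\rangle=\chi_\ell^{-1}e^{\lambda(k-j)}\big\langle\bar\tau_{j\ell},Ue^{t\mathcal L}U^{-1}\bar\tau_{k\ell''}\big\rangle .$$

This proves Lemma 1 in the open system. Moving both ends to infinity at fixed $t$ gives the result on $\mathbb Z$. ∎

## Appendix B. The calculation of the current fluctuations

We prove Lemma 5. Consider $\xi=\xi^-$, with the notation of appendix A. The instantaneous inflow rate is $G+\psi$, where $\psi=-\sum_\ell\rho_\ell\bar\tau_{1\ell}$. Put $u=\int_0^\infty e^{t\mathcal L}\psi\,dt$, so that $-\mathcal Lu=\psi$. Then

$$\mathcal M^-(t)=J^-(t)-Gt+u(\xi_t)-u(\xi_0)$$

is a martingale.

*Localisation.* A second class particle at $(1,\ell)$ is removed by an injection at rate $\rho_\ell$. Hence $-\partial_{j\ell}u$ is the probability, given the initial configuration, that one started at $(j,\ell)$ is removed at the entrance. In particular it lies in $[0,1]$, and $\mathcal M^-$ has bounded jumps.

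Let $p_{j\ell}=-\langle\partial_{j\ell}u\rangle$. Since $c>0$, integrating Lemma 1 over time with a small $\lambda>0$ gives $p_{j\ell}\le Ce^{-\kappa j}$. As $\|\Pi_ju\|_4\le C\sum_\ell p_{j\ell}^{1/4}$, we get

$$\|u-E_ku\|_4\le Ce^{-\kappa k}\qquad(k\ge0).\tag{B.1}$$

There are $O(L^3)$ expected jumps up to time $TL^2$. By stationarity and (B.1) with $k=0$, the probability that $|u|$ exceeds $\epsilon L$ during this time is $O(L^3\cdot L^{-4})$. So it suffices to study $\mathcal M^-$ and its mirror image $\mathcal M^+$.

*Quadratic variations.* The predictable quadratic variation of $\mathcal M^-$ is $\int_0^t\Gamma(\xi_s)\,ds$, where $\Gamma$ is the sum over moves of the rate times the squared jump. Replace $u$ by $E_ku$ in $\Gamma$. By (B.1), this changes $\Gamma$ by at most $C(k+1)e^{-\kappa k}$ in $L^1$, uniformly in $L$.

The new function depends on the first $k+1$ columns and is bounded uniformly in $L$. By (A.1), its time correlations decay exponentially, uniformly in $L$. Letting $L\to\infty$ and then $k\to\infty$, we obtain

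$$L^{-2}\int_0^{L^2t}\Gamma(\xi_s)\,ds-t\langle\Gamma\rangle\to0\quad\text{in }L^1.$$

By (B.1), a clock in the right half changes $\mathcal M^-$ by at most $Ce^{-\kappa L}$ in absolute mean. The same holds for $\mathcal M^+$ and the left half. Since the jumps are bounded, the predictable covariation of $\mathcal M^-$ and $\mathcal M^+$ up to time $TL^2$ tends to zero.

*The variance.* Expanding the squares in $\Gamma$ and using $\langle\bar\tau_{j\ell},u\rangle=-\chi_\ell p_{j\ell}$, we find

$$\langle\Gamma\rangle=G-2\sum_\ell\chi_\ell p_{1\ell}+2\langle u,\psi\rangle=G-2\sum_\ell\chi_\ell(1-\rho_\ell)p_{1\ell}.$$

The total particle number $N$ satisfies $-\mathcal L^*N=\sum_\ell[(1-\rho_\ell)\bar\tau_{1\ell}+\rho_\ell\bar\tau_{L\ell}]$. The identity $\langle-\mathcal L^*N,u\rangle=\langle N,\psi\rangle$ therefore reads

$$\sum_\ell\chi_\ell\big[(1-\rho_\ell)p_{1\ell}+\rho_\ell p_{L\ell}\big]=\sum_\ell\chi_\ell\rho_\ell .$$

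Since $p_{L\ell}\to0$, we conclude that

$$\langle\Gamma\rangle\to\sum_\ell\chi_\ell(1-2\rho_\ell)=Gc.$$

By the symmetry, the same limit holds for $\mathcal M^+$.

Martingales whose jumps vanish uniformly and whose predictable covariations converge in probability to a deterministic linear function converge to the corresponding Brownian motion [21, Theorem 7.1.4]. Applying this to $\mathcal M^\pm(L^2t)/L$ proves Lemma 5. ∎
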